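\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{prop}[lem]{{\sc Proposition}}
\theoremstyle{definition}
\newtheorem{defin}[lem]{{\sc Definition}}
\newtheorem{rem}[lem]{{\sc Remark}}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bcal}{\mathcal B}
\newcommand{\ccal}{\mathcal C}
\newcommand{\hcal}{\mathcal H}
\newcommand{\ddbar}{\partial\bar\partial}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bx}{Box}

\title[Zeros at the optimal logarithmic scale]{Equidistribution of zeros of
eigensections at the optimal logarithmic scale}
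\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a quantized symplectic map on a compact K\"ahler manifold of complex
dimension $m$. We show that if the map is exponentially mixing, then the zeros of
a density one subsequence of eigensections equidistribute in all balls of radius
$(\log N)^{-\gamma}$, for every $\gamma<\frac1{2m}$. The statement fails at
$\gamma=\frac1{2m}$ in every dimension. For hyperbolic automorphisms of the
two-torus, we prove it in the whole range $\gamma<\frac12$ for \emph{every}
eigensection. Under polynomial decay of correlations, we improve the range
$\gamma<\frac1{6m}$ of Chang and Zelditch.
\end{abstract}

\maketitle

\section{Introduction}

This article determines the logarithmic scales at which the zeros of eigensections
of a chaotic quantum map must be equidistributed. Let $(M,\omega)$ be a compact
connected K\"ahler manifold of complex dimension $m$, and let $(L,h)\to M$ be a
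Hermitian holomorphic line bundle with $c_1(h)=\omega$. A quantizable symplectic
diffeomorphism $\chi$ of $M$ gives rise to unitary operators
\[
U_{\chi,N}\colon H^0(M,L^N)\to H^0(M,L^N);
\]
see Section~\ref{sec:QUANT}. Fix orthonormal bases of eigensections $s_j^N$,
$1\le j\le d_N=\dim H^0(M,L^N)$, and let $[Z_s]$ denote the current of integration
over the zero divisor of $s$. A set $\Gamma$ of indices $(N,j)$ has \emph{full
density} if $\#\{j\colon (N,j)\in\Gamma\}/d_N\to1$ as $N\to\infty$.

For ergodic $\chi$, one has $N^{-1}[Z_{s_j^N}]\to\omega$ along a full density
subsequence \cite{NV,ShZ}. Assuming polynomial decay of correlations, Chang and
Zelditch \cite[Theorem~1]{CZ} proved that this persists in balls of radius
$(\log N)^{-\gamma}$ for $\gamma<\frac1{6m}$. We enlarge this range, find its true
endpoint for exponentially mixing maps, and remove the exceptional eigensections
for cat maps.

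\subsection{Statement of main results}

Let $dV=\omega^m/\int_M\omega^m$ and
\[
\ccal_t(f,g)=\int_M f\,(g\circ\chi^t)\,dV-\int_M f\,dV\int_M g\,dV .
\]
We use one of two hypotheses. Each is assumed for a single exponent $0<\beta<1$,
for all $f,g\in C^{0,\beta}(M)$ and all $t\in\Z$:
\begin{align}
|\ccal_t(f,g)|&\le c_1e^{-c_2|t|}\|f\|_{C^{0,\beta}}\|g\|_{C^{0,\beta}}
 &&\text{with }c_2>0,\label{EXP}\\
|\ccal_t(f,g)|&\le c_1(1+|t|)^{-c_2}\|f\|_{C^{0,\beta}}\|g\|_{C^{0,\beta}}
 &&\text{with }c_2>1.\label{POLY}
\end{align}
Every Anosov symplectic diffeomorphism satisfies \eqref{EXP} \cite{Bo}.
Condition \eqref{POLY} is the hypothesis of \cite{CZ}.

\subsubsection{Log-scale equidistribution of zeros}

At each $p\in M$ choose K\"ahler normal coordinates, with bounds uniform in $p$.
In them $\omega=\omega_0^p+O(|z|^2)$, where $\omega_0^p$ has constant
coefficients. Let $D^p_\epsilon$ send a point $z$ of the unit ball
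$\mathbb B\subset\C^m$ to the point of $M$ with coordinates $\epsilon z$.

\begin{defin}
A family of sections $s\in H^0(M,L^N)$, with $N$ varying, has zeros
\emph{equidistributed above the scale $r_N$} if there are $C,\epsilon_0,N_0>0$
with the following property. For every member $s$ with $N\ge N_0$, every $p\in M$,
every $\epsilon\in[2r_N,\epsilon_0]$ and every test form $\eta$ of bidegree
$(m-1,m-1)$ on $\mathbb B$,
\begin{gather}
\left|\int_{\mathbb B}\eta\wedge\Big(\frac1{N\epsilon^2}D^{p*}_\epsilon[Z_s]
-\omega_0^p\Big)\right|
\le C\|\eta\|_{C^2}\Big(\frac{r_N^2}{\epsilon^2}+\epsilon^2\Big),\label{Z1}\\
\left|\frac1N\int_{B(p,\epsilon)}[Z_s]\wedge\omega^{m-1}
-\int_{B(p,\epsilon)}\omega^m\right|\le C\epsilon^{2m-1}r_N.\label{Z2}
\end{gather}
\end{defin}

If $\epsilon_N\to0$ and $\epsilon_N/r_N\to\infty$, then \eqref{Z1} gives,
uniformly in $p$,
\begin{equation}\label{CONV}
\frac1{N\epsilon_N^2}D^{p*}_{\epsilon_N}[Z_s]\rightharpoonup\omega_0^p .
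\end{equation}
This is the form of convergence studied in \cite{CZ}.

\begin{maintheo}\label{theo:ZERO}
There is a full density set $\Gamma$ such that the sections $s_j^N$,
$(N,j)\in\Gamma$, have zeros equidistributed above the following scale.
\begin{itemize}
\item[(a)] If $\chi$ satisfies \eqref{EXP}, the scale is
$r_N=(\log N)^{-\frac1{2m}}(\log\log N)^a$ for some $a=a(\chi)>0$.
\item[(b)] If $\chi$ satisfies \eqref{POLY}, the scale is
$r_N=(\log N)^{-\gamma_0}\log\log N$, where
\[
\gamma_0=\frac1{4m+2\beta/c_2}>\frac1{6m}.
\]
\end{itemize}
In particular, \eqref{CONV} holds along $\Gamma$ with
$\epsilon_N=(\log N)^{-\gamma}$ for every $0<\gamma<\frac1{2m}$ in case
\textup{(a)}, and for every $0<\gamma<\gamma_0$ in case \textup{(b)}.
\end{maintheo}

A \emph{cat map} is the automorphism of $\T^2=\R^2/\Z^2$ given by a matrix
$A\in SL_2(\Z)$ with $|\operatorname{tr}A|>2$. Its quantization $U_{A,N}$ is
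recalled in Section~\ref{sec:CAT}. For these maps no eigensection and no level $N$
has to be discarded.

\begin{maintheo}\label{theo:ALL}
For every cat map $A$ there is $C_A>0$ such that the family of all eigensections
of all the $U_{A,N}$ has zeros equidistributed above the scale
\[
r_N=C_A\frac{\log\log N}{\sqrt{\log N}} .
\]
In particular, the number of zeros of any eigensection in any disc of radius
$\epsilon\in[2r_N,\epsilon_0]$ is $\pi N\epsilon^2+O(N\epsilon r_N)$, and
\eqref{CONV} holds for every sequence of eigensections with
$\epsilon_N=(\log N)^{-\gamma}$, $0<\gamma<\frac12$.
\end{maintheo}

The ranges of $\gamma$ in Theorems~\ref{theo:ZERO}(a) and~\ref{theo:ALL} are
optimal, and the endpoints are excluded.

\begin{maintheo}\label{theo:SHARP}
Let $A$ be a cat map, let $\chi=A\times\dots\times A$ act on $M=(\T^2)^m$, and let
$p\in M$. There are orthonormal eigenbases such that, for infinitely many $N$, at
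least half of the $s_j^N$ vanish at $p$ to order at least $cN(\log N)^{-1/m}$.
For these bases and any $\epsilon_N=O((\log N)^{-\frac1{2m}})$, the convergence
\eqref{CONV} fails along every full density subsequence.
\end{maintheo}

\subsubsection{Log-scale lower bounds for the mass}

Equidistribution of zeros above the scale $r$ requires only that each ball of
radius $r$ carry mass at least $e^{-Nr^2}$ (Proposition~\ref{prop:POT}). We
therefore prove lower bounds for the mass, rather than its equidistribution.

\begin{maintheo}\label{theo:MASS}
In either case of Theorem~\ref{theo:ZERO}, there are $c>0$ and a full density set
$\Gamma$ such that
\[
\int_{B(p,r_N)}|s_j^N|^2\,dV\ge\frac c{\log N}
\qquad\text{for all $p\in M$ and $(N,j)\in\Gamma$.}
\]
\end{maintheo}

\begin{maintheo}\label{theo:CATMASS}
For every cat map $A$ there are $C,r_0>0$ with the following property. Let
$0<r\le r_0$ and $Q(r)=\exp(Cr^{-2}|\log r|^2)$. If $N\ge Q(r)^2$, then every
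normalized eigensection $s$ of $U_{A,N}$ satisfies
\[
\int_{B(p,r)}|s|^2\,dV\ge e^{-Q(r)}\qquad\text{for all $p\in\T^2$.}
\]
\end{maintheo}

Theorem~\ref{theo:MASS} follows from an estimate of the time a typical orbit needs
to visit every ball of radius $r$ (Proposition~\ref{prop:COVER}). The main
ingredient of Theorem~\ref{theo:CATMASS} is an uncertainty principle on $\T^2$
(Proposition~\ref{prop:UP}): a function that vanishes near a grid cutting the
torus into small cells cannot have a sparse spectrum. We apply it to the pointwise
inner product of the eigensection with an evolved coherent state.

\subsection{Related results}

Small-scale quantum ergodicity in negative curvature goes back to Han \cite{H1}
and Hezari--Rivi\`ere \cite{HR}. For cat maps of $\T^2$, Han \cite{H2} has proved
that the \emph{mass} of almost all eigenstates equidistributes at the scales
$(\log N)^{-\gamma}$, $\gamma<\frac12$, and that this exponent is sharp for mass.
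For those maps, his theorem and the argument of \cite{CZ} already give the range of
$\gamma$ in Theorem~\ref{theo:ZERO}(a). His proof uses the linearity of the map,
whereas ours uses only \eqref{EXP}. Failure of mass equidistribution does not
imply failure for zeros, so Theorem~\ref{theo:SHARP} needs its own argument. Like
Han's examples, it rests on the short quantum periods exploited in \cite{FND}.

Han \cite{H2} also treats all eigenstates at polynomial scales, either along a
density one set of $N$ or for Hecke bases. Without such restrictions the mass need
not equidistribute even at a fixed scale \cite{FND}. Schwartz \cite{Sch} and
Dyatlov--J\'ez\'equel \cite{DJe}, following Dyatlov--Jin \cite{DJ2}, proved a mass
lower bound on each \emph{fixed} open set for all eigenstates. This implies
equidistribution of zeros at fixed scales. Their proofs use the fractal
uncertainty principle \cite{BD}. The explicit form of its exponent in \cite{JZ} is
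an iterated exponential, too small to reach radii $(\log N)^{-\gamma}$.
Theorem~\ref{theo:CATMASS} is an effective version of the full support theorem on
$\T^2$, and its proof does not use \cite{BD}. We do borrow from \cite{DJ2,Sch} the
porosity of the set of orbits avoiding a ball. The idea of playing a gap against
sparseness by means of polynomials appears in the work on discrete Cantor sets of
Dyatlov--Jin \cite{DJ1} and Cohen \cite{Co}. Cover times have been studied under
other mixing assumptions in \cite{JT,Zh}.

\begin{rem}
Theorem~\ref{theo:ALL} is false for general hyperbolic automorphisms when $m\ge2$,
because of scars of the kind found by Kelmer \cite{Ke}. Let
$\chi(x,y)=(Ax,(A^{-1})^{\mathsf t}y)$ on $\T^2\times\T^2$. In the two-variable
version of the model of Section~\ref{sec:CAT}, the section
\[
e^{-i\pi Nx\cdot y}\sum_{k\in\Z^2}e^{2\pi iNk\cdot y-\pi N|x-k|^2}
\]
spans the space fixed by the magnetic translations $W_{(0,n/N)}$, $n\in\Z^2$. The
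operator $U_{\chi,N}$ normalizes this group, so the section is an eigensection.
For large $N$ it has no zeros with $|x_1|,|x_2|\le\frac14$, since the term $k=0$
dominates there.
\end{rem}

Three questions remain open here. We do not know whether \eqref{POLY} alone gives
the range $\gamma<\frac1{2m}$, whether the factors $\log\log N$ are needed, or
whether Theorem~\ref{theo:ALL} extends to nonlinear Anosov maps of $\T^2$.

\section{Background}

\subsection{Complex geometry}

We write $|s|$ for the pointwise norm of a section, $\|s\|_Y$ for its norm in
$L^2(Y,dV)$, and $\|s\|=\|s\|_M$. Volumes are taken with respect to $dV$. The
constants $c,C>0$ may change from line to line, and never depend on $N$, $r$, $p$
or the section. The Poincar\'e--Lelong formula reads
\begin{equation}\label{PL}
[Z_s]=\frac i{2\pi}\ddbar\log|s|^2+N\omega .
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(M,L^N)$ onto $H^0(M,L^N)$, and put
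$\Op(f)=\Pi f\Pi$. We use the standard facts that $d_N\asymp N^m$ and that the
kernel of $\Pi$ satisfies
\begin{equation}\label{AGMON}
|\Pi(z,w)|\le CN^me^{-c\sqrt N\,d(z,w)};
\end{equation}
see \cite{MM} and \cite[\S2.5]{CZ}. In particular $|s|^2\le CN^m\|s\|^2$ for
holomorphic $s$.

\subsection{Quantization of symplectic maps}\label{sec:QUANT}

The map $\chi$ is quantizable if it lifts to a connection-preserving automorphism
of the unit circle bundle of $L^*$. Pullback by the lift is a unitary operator
$V_\chi$ on $L^2(M,L^N)$, and $V_\chi f=(f\circ\chi)V_\chi$ for functions $f$ on
$M$. The Toeplitz quantization of \cite{Z}, as used in \cite{CZ}, has the form
$\Pi\sigma_NV_\chi\Pi$. We need only that $U_{\chi,N}$ is unitary and that
\begin{equation}\label{QUANT}
\|U_{\chi,N}-\Pi\sigma_NV_\chi\Pi\|\le CN^{-1/2}
\end{equation}
for some uniformly bounded functions $\sigma_N$ on $M$. Put
$\Lambda=\max(2,\Lip\chi)$. The following form of Egorov's theorem is proved in
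Appendix~\ref{sec:EGOROV}.

\begin{lem}\label{lem:EGOROV}
If $s$ is a normalized eigensection, $f$ is real and Lipschitz, and $t\ge0$, then
\[
\left|\int_M(f\circ\chi^t)|s|^2\,dV-\int_Mf|s|^2\,dV\right|
\le CN^{-1/2}\Lambda^t\Lip f .
\]
\end{lem}

\subsection{Quantized cat maps}\label{sec:CAT}

Identify $\R^2$ with $\C$ and put $v\wedge w=v_1w_2-v_2w_1$. The magnetic
translations
\[
(W_vs)(w)=e^{i\pi Nv\wedge w}s(w-v)\qquad\text{satisfy}\qquad
W_vW_{v'}=e^{i\pi Nv\wedge v'}W_{v+v'} .
\]
Fix $\varsigma\colon\Z^2\to\{\pm1\}$ with
$\varsigma(n+n')=(-1)^{n\wedge n'}\varsigma(n)\varsigma(n')$ and
$\varsigma\circ A=\varsigma$. The choice $\varsigma(n)=(-1)^{n_1+n_2+n_1n_2}$ works
for every $A$. This defines a line bundle $L$ of degree one with
$\omega=dw_1\wedge dw_2$. Sections of $L^N$ are the functions $s$ on $\R^2$ with
$W_ns=\varsigma(n)^Ns$ for $n\in\Z^2$, and the pointwise norm is the modulus. The
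space $\hcal_N=H^0(\T^2,L^N)$ consists of the sections for which
$se^{\pi N|w|^2/2}$ is entire. It has dimension $N$, and it is preserved by
$W_{n/N}$ for $n\in\Z^2$. The projection onto it is
\begin{equation}\label{BARG}
\Pi s(w)=N\int_{\R^2}e^{-\pi N|w-v|^2/2+i\pi Nv\wedge w}s(v)\,dv .
\end{equation}

On $L^2(\R^2)$, the same formula is the projection onto the Bargmann--Fock space,
where the $W_v$ act irreducibly. For $g\in SL_2(\R)$ let $V_gs=s\circ g$, so that
$V_gW_v=W_{g^{-1}v}V_g$. By Schur's lemma, $\Pi V_g\Pi$ is a multiple of a unitary
operator on this space. Its diagonal matrix element at the unit vector
$\sqrt Ne^{-\pi N|w|^2/2}$ is $2/(\|g\|+\|g\|^{-1})\ge\|g\|^{-1}$. Hence
$c_g\Pi V_g\Pi$ is unitary for some $0<c_g\le\|g\|$. Put
$U=U_{A,N}=c_A\Pi V_A\Pi$. By Schur's lemma again, for each $t\in\Z$ there is
$\vartheta_t\in\R$ with
\begin{equation}\label{EXACT}
U^t=e^{i\vartheta_t}c_{A^t}\Pi V_{A^t}\Pi,\qquad U^{-t}W_v=W_{A^tv}U^{-t}.
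\end{equation}
These are identities between Gaussian integral operators, so they extend to
bounded functions, and in particular to $\hcal_N$. Thus $U$ is unitary on
$\hcal_N$. It is the usual quantum cat map, in the Toeplitz form \eqref{QUANT};
see \cite{Z}.

Finally, let $e_n(w)=e^{-2\pi in\cdot w}$ and $n^\perp=(-n_2,n_1)$. Then
\begin{equation}\label{WEYL}
\Op(e_n)=e^{-\pi|n|^2/2N}\,W_{n^\perp/N}\quad\text{on $\hcal_N$.}
\end{equation}
Indeed, $e_n=e^{\pi N(\bar vw-v\bar w)}$ with $v=n^\perp/N$. On the entire factor
of a section, multiplication by $e^{-\pi Nv\bar w}$ followed by $\Pi$ is the shift
$w\mapsto w-v$.

\section{Proof of the mass bound for almost all eigensections
(Theorem~\ref{theo:MASS})}

\subsection{Cover times}

Let $\bcal(T,r)$ be the closed set of those $x\in M$ for which
$\{x,\chi x,\dots,\chi^{T-1}x\}$ misses some open ball of radius $r$.

\begin{prop}\label{prop:COVER}
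The following hold for all small $r>0$.
\begin{itemize}
\item[(a)] Under \eqref{EXP}, there is $a>0$ such that $\Vol\bcal(T,r)\le Cr$
whenever $T\ge r^{-2m}|\log r|^a$.
\item[(b)] Under \eqref{POLY}, $\Vol\bcal(T,r)\le Cr^{-1/\gamma_0}T^{-1}$.
\end{itemize}
\end{prop}

\begin{proof}
Take a maximal $r/2$-separated set $\{z_\alpha\}$. It has $O(r^{-2m})$ points, the
balls $B(z_\alpha,r/4)$ are disjoint, and every ball of radius $r$ contains one of
them. Choose $0\le f_\alpha\le1$ equal to $1$ on $B(z_\alpha,r/8)$, vanishing
outside $B(z_\alpha,r/4)$, and with $\Lip f_\alpha\le8/r$. Put
\[
\mu_\alpha=\int_M f_\alpha\,dV\asymp r^{2m},\qquad
\Sigma_\alpha=\sum_{0\le t<T}f_\alpha\circ\chi^t .
\]
At each point of $\bcal(T,r)$, some $\Sigma_\alpha$ vanishes. Moreover
\begin{equation}\label{VAR}
\Var\Sigma_\alpha=\sum_{|t|<T}(T-|t|)\,\ccal_t(f_\alpha,f_\alpha).
\end{equation}

(b) Let $f=\sum_\alpha\pm f_\alpha$, with independent uniform signs. Then
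$|f|\le1$ and $\|f\|_{C^{0,\beta}}\le Cr^{-\beta}$. Averaging over the signs,
\[
\Big|\sum_\alpha\ccal_t(f_\alpha,f_\alpha)\Big|=|\mathbb E\,\ccal_t(f,f)|
\le C\min\big(1,\,r^{-2\beta}(1+|t|)^{-c_2}\big).
\]
By \eqref{VAR}, $\sum_\alpha\Var\Sigma_\alpha\le CTr^{-2\beta/c_2}$. On
$\bcal(T,r)$ we have $\sum_\alpha(\Sigma_\alpha-T\mu_\alpha)^2\ge cT^2r^{4m}$, so
Markov's inequality proves (b).

(a) Fix $\alpha$ and put
\[
g_T=\prod_{0\le t<T}(1-f_\alpha\circ\chi^t),\qquad b(T)=\int_M g_T\,dV .
\]
Then $b$ is nonincreasing and $\Vol\{\Sigma_\alpha=0\}\le b(T)$. Since
$|\ccal_t(f_\alpha,f_\alpha)|\le\min(\mu_\alpha,Cr^{-2}e^{-c_2|t|})$, formula
\eqref{VAR} gives $\Var\Sigma_\alpha\le CT\mu_\alpha|\log r|$. By Chebyshev's
inequality and $g_T\le e^{-\Sigma_\alpha}$,
\[
b(T)\le e^{-T\mu_\alpha/2}+\frac{C|\log r|}{T\mu_\alpha}.
\]
Hence $b(T_0)\le\frac14$ for $T_0=\lceil C'r^{-2m}|\log r|\rceil$, with $C'$ large.

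We now square this bound repeatedly. For $T\ge T_0$ we have
$\|g_T\|_{C^{0,\beta}}\le Cr^{-1}\Lambda^T\le\Lambda^{2T}$. For an integer
$K\ge2$ we have $g_{KT}\le g_T\cdot(g_T\circ\chi^{(K-1)T})$. So if $K$ is fixed
large enough in terms of $c_1,c_2,\Lambda$, then \eqref{EXP} gives
\[
b(KT)\le b(T)^2+c_1e^{-c_2(K-1)T}\Lambda^{4T}\le b(T)^2+e^{-T}\qquad(T\ge T_0).
\]
As $T_0\ge3$, induction yields $b(K^jT_0)\le\frac12\,2^{-2^j}$ for all $j\ge0$.
Take the least $j$ with $2^j\ge(2m+1)\log_2(1/r)$. Then $b(K^jT_0)\le r^{2m+1}$,
and $K^jT_0\le r^{-2m}|\log r|^a$ with $a=2+\log_2K$. Summing over $\alpha$
proves (a).
\end{proof}

\subsection{Proof of Theorem~\ref{theo:MASS}}

Let $r=r_N/2$, $T=\lfloor\log N/(4\log\Lambda)\rfloor$ and $\bcal=\bcal(T,r)$. In
case (a) we have $r^{-2m}|\log r|^a=o(\log N)$, and in case (b) we have
$r^{-1/\gamma_0}=o(\log N)$. So $\Vol\bcal\to0$ by
Proposition~\ref{prop:COVER}. By \eqref{AGMON},
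\[
\sum_j\|s_j^N\|_\bcal^2=\int_\bcal\Pi(z,z)\,dV=o(d_N).
\]
Therefore the set $\Gamma$ of $(N,j)$ with $\|s_j^N\|^2_\bcal\le\frac12$ has full
density.

Let $(N,j)\in\Gamma$ and $p\in M$. Choose $0\le f\le1$ equal to $1$ on $B(p,r)$,
vanishing outside $B(p,2r)$, and with $\Lip f\le1/r$. Then
$\sum_{0\le t<T}f\circ\chi^t\ge1$ outside $\bcal$. By Lemma~\ref{lem:EGOROV},
\[
\frac12\le\sum_{0\le t<T}\int_M(f\circ\chi^t)|s_j^N|^2\,dV
\le T\,\|s_j^N\|_{B(p,r_N)}^2+\frac{C\Lambda^T}{r\sqrt N}.
\]
The last term is $O(N^{-1/4}/r)=o(1)$. Removing finitely many $N$ from $\Gamma$
completes the proof. \qed

\section{Proof of the mass bound for every eigensection
(Theorem~\ref{theo:CATMASS})}

\subsection{An uncertainty principle on the torus}

Functions and sets on $\T^2$ are identified with periodic ones on $\R^2$. Fourier
transforms are taken with the kernel $e^{-2\pi i\xi\cdot x}$.

\begin{prop}\label{prop:UP}
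Let $\ell>0$, let $J\ge J_0(\ell)$ and $q\ge3$ be integers, and put $R=J^q$. There
are weights $\rho_n\ge0$, $n\in\Z^2$, depending only on $\ell,J,q$, with
\begin{equation}\label{WEIGHTS}
\sum_n\rho_n\le e^R,\qquad\sum_{|n|_\infty\ge R}\rho_n\le\frac12,
\end{equation}
such that the following holds. Let $G\subset\R^2$ be a closed periodic set such
that all components of $\R^2\setminus G$ have diameter at most $\ell$. Let
$F\in L^1(\T^2)$ vanish wherever $\operatorname{dist}(\cdot,G)\le1/J$. Then, for
every $S\subset\Z^2$ with $\#S\le4R^2J^{-4}$,
\[
|\widehat F(0)|\le\sum_{n\notin S}\rho_n|\widehat F(n)| .
\]
\end{prop}

\begin{proof}
Put $D=2R/J^2$ and $k=\lfloor R/2J\rfloor=\lfloor JD/4\rfloor$. For large $J$ we
have $k\ge D+2$.

\emph{Step 1: a kernel whose Fourier transform vanishes on $S$.}
Since $\#S\le D^2<(D+1)^2$, there is a polynomial
\[
P(\xi)=\sum_{0\le a,b\le D}c_{ab}(\xi_1/D)^a(\xi_2/D)^b,\qquad\max|c_{ab}|=1,
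\]
that vanishes on $S$. Let $\langle\cdot\rangle$ denote the average over the torus
$\{|\xi_1|=|\xi_2|=D\}\subset\C^2$. Mahler's inequality \cite{Ma} states that
$|c_{ab}|\le\binom Da\binom Db\exp\langle\log|P|\rangle$. Hence
\begin{equation}\label{MAHLER}
\langle\log|P|\rangle\ge-D\log4 .
\end{equation}
Let $\kappa_1\in C^{k-2}(\R)$ be the $k$-fold convolution of the uniform
probability density on $[-1/R,1/R]$. Put $\kappa(x)=\kappa_1(x_1)\kappa_1(x_2)$ and
$K=P(\partial/2\pi i)\kappa$. Then $K$ is continuous, it is supported in the open
disc $B(0,1/J)$, and $\widehat K=P\widehat\kappa$. Thus $\widehat K=0$ on $S$.
Since $\widehat\kappa_1(x)=\big(\sin(2\pi x/R)/(2\pi x/R)\big)^k$, we have
\[
|\widehat K(n)|\le(D+1)^2\phi(n_1)\phi(n_2),\qquad
\phi(x)=\max\Big(1,\frac{|x|}D\Big)^D\min\Big(1,\frac R{2\pi|x|}\Big)^k .
\]

\emph{Step 2: one cell.}
Let $Y$ be a component of $\R^2\setminus G$ and let $F_Y=1_YF$, a compactly
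supported function on $\R^2$. If $x\in Y$ and $F(x)\ne0$, then $B(x,1/J)\subset Y$.
So $K*F_Y$ vanishes outside $Y$. As this holds for every component,
\begin{equation}\label{LOCAL}
K*F_Y=1_Y\cdot(K*F).
\end{equation}
We claim that
\begin{equation}\label{CELL}
\Big|\int F_Y\Big|\le(4e^{9\ell})^D\,\|K*F_Y\|_{L^1(\R^2)} .
\end{equation}
To prove this we may translate so that $0\in Y$. If $|\xi_1|=|\xi_2|=D$, then
$2\pi|\operatorname{Im}\xi|\le9D$, and so
\[
|P(\xi)\widehat\kappa(\xi)\widehat F_Y(\xi)|=|\widehat{K*F_Y}(\xi)|
\le e^{9\ell D}\|K*F_Y\|_{L^1}.
\]
The function $\widehat\kappa\widehat F_Y$ is entire and equals $\int F_Y$ at the
origin. By the submean value inequality,
\[
\log\Big|\int F_Y\Big|\le\langle\log|\widehat\kappa\widehat F_Y|\rangle
\le9\ell D+\log\|K*F_Y\|_{L^1}-\langle\log|P|\rangle .
\]
Now \eqref{MAHLER} gives \eqref{CELL}.

\emph{Step 3: summation over cells.}
The components are bounded, so $\Z^2$ permutes them freely. Sum \eqref{CELL} over
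one component from each orbit and use \eqref{LOCAL}:
\[
|\widehat F(0)|\le(4e^{9\ell})^D\|K*F\|_{L^1(\T^2)}
\le(4e^{9\ell})^D\sum_{n\notin S}|\widehat K(n)||\widehat F(n)| .
\]
This is the required inequality, with
$\rho_n=(4e^{9\ell})^D(D+1)^2\phi(n_1)\phi(n_2)$.

It remains to check \eqref{WEIGHTS}. We have $\phi(x)\le J^{2D}$ for $|x|<R$, and
$\phi(x)\le J^{2D}(2\pi)^{-k}R^2/x^2$ for $|x|\ge R$. Summing over integers,
\[
\sum_x\phi(x)\le6RJ^{2D},\qquad
\sum_{|x|\ge R}\phi(x)\le4RJ^{2D}(2\pi)^{-k}.
\]
Since $D\ge2J$ and $R\le D^3$, it follows for $J\ge J_0(\ell)$ that
\[
\sum_n\rho_n\le J^{5D},\qquad\sum_{|n|_\infty\ge R}\rho_n\le2(2\pi)^{-k}J^{5D}.
\]
As $R=J^2D/2$ and $k\ge JD/5$, these bounds imply \eqref{WEIGHTS} for large $J$.
\end{proof}

\subsection{The iterates of a small disc}

Let $\lambda>1$ be the spectral radius of $A$, and let $\mathbf e_u,\mathbf e_s$ be
unit expanding and contracting eigenvectors. Put
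\[
\Bx(a,b)=\{x\mathbf e_u+y\mathbf e_s\colon|x|\le a,\ |y|\le b\}.
\]
Choose $\ell_0$ so that every translate of $\Bx(\ell_0,\ell_0)$ meets $\Z^2$.
Since $A^t\Bx(a,b)=\Bx(\lambda^ta,\lambda^{-t}b)$ and $A^t\Z^2=\Z^2$ for all
$t\in\Z$,
\begin{equation}\label{BOX}
\text{every translate of $\Bx(a,b)$ meets $\Z^2$ if $ab\ge C_0:=\lambda\ell_0^2$.}
\end{equation}

Fix $p\in\T^2$ and a small $r>0$, and write $B=B(p,r)$ and $B'=B(p,r/2)$. With a
large constant $C_1=C_1(A)$, put
\[
J=\lceil C_1r^{-2}\rceil,\qquad q=\lceil4J\log J\rceil,\qquad R=J^q,\qquad
\Omega=\bigcup_{t\in\Z,\ \lambda^{|t|}\le R}A^t(B').
\]
Note that $\log R\le Cr^{-2}|\log r|^2$, and that $R$ exceeds any fixed power of
$1/r$. We assume $N\ge R^4$. The first lemma says that $\Omega$ contains a
thickened grid.

\begin{lem}\label{lem:GRID}
There is a closed periodic set $G$ such that all components of $\R^2\setminus G$
have diameter at most $12\ell_0$, and such that
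$E=\{w\colon\operatorname{dist}(w,G)\le1/J\}$ is contained in $\Omega$.
\end{lem}

\begin{proof}
The set $B'$ contains $p+\Z^2+\Bx(r/5,r/5)$. Let $t$ be the least integer with
$\lambda^tr/5\ge10\ell_0$. Then $1\le\lambda^t\le C/r\le R$, and
\[
A^tB'\supset A^tp+\Z^2+\Bx(10\ell_0,cr^2),\qquad
A^{-t}B'\supset A^{-t}p+\Z^2+\Bx(cr^2,10\ell_0).
\]
Let $G$ be the union of the two families of segments
\[
A^tp+\Z^2+\Bx(9\ell_0,0)\qquad\text{and}\qquad A^{-t}p+\Z^2+\Bx(0,9\ell_0).
\]
Then $E\subset\Omega$ if $C_1$ is large. Given $w$, each of the two boxes
$w\pm2\ell_0\mathbf e_s+\Bx(\ell_0,\ell_0)$ contains the center of a segment of the
first family. Each of the boxes $w\pm2\ell_0\mathbf e_u+\Bx(\ell_0,\ell_0)$
contains the center of a segment of the second family. These four segments enclose
$w$ in a parallelogram contained in $w+\Bx(3\ell_0,3\ell_0)$.
\end{proof}

The second lemma says that $\Omega$ contains most points of a certain stretched
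lattice. Define the integer $T$ by $N/R\le\lambda^T<\lambda N/R$, and put
$v_n=A^Tn^\perp/N$.

\begin{lem}\label{lem:SPARSE}
For every $w\in\R^2$, the set
$S_w=\{n\in\Z^2\colon|n|_\infty<R,\ w-v_n\notin\Omega\}$ has at most $4R^2J^{-4}$
elements.
\end{lem}

\begin{proof}
Write $v=A^T(1,0)/N=\xi_u\mathbf e_u+\xi_s\mathbf e_s$. Since $(1,0)$ is not an
eigenvector, $|\xi_u|\asymp1/R$ and $|\xi_s|\le CR/N^2$. We claim that, for
$0\le j\le q$, any progression $\{z+xv\colon x=0,\dots,J^j-1\}$ has at most
$(J-1)^j$ terms outside $\Omega$. This is trivial for $j=0$. For $j\ge1$, split the
progression into $J$ consecutive blocks of $J^{j-1}$ terms. By induction, it
suffices to show that one block lies in $\Omega$.

Let $t$ be the least integer with $\lambda^t|\xi_u|(J^j-1)\ge20C_0/r$. Since
$r^{-2}\le J^j-1\le R$, we have $1\le\lambda^t\le CRr\le R$. The segment
\[
\{A^t(z+x\xi_u\mathbf e_u)\colon0\le x\le J^j-1\}
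\]
is parallel to $\mathbf e_u$ and has length at least $20C_0/r$. By \eqref{BOX}, it
passes within $r/10$ of $p+\Z^2$, say at the parameter $x_0$. For $x$ in the block
containing $\lfloor x_0\rfloor$ we have
\[
\lambda^t|\xi_u||x-x_0|\le\lambda^t|\xi_u|J^{j-1}\le\frac{40\lambda C_0}{rJ}
\le\frac r{10},\qquad
\lambda^{-t}|x\xi_s|\le\frac{CR^2}{N^2}\le\frac r{10},
\]
provided $C_1\ge400\lambda C_0$. Thus $A^t(z+xv)\in B'$. The block therefore lies
in $A^{-t}B'\subset\Omega$, which proves the claim.

The points $w-v_n$, $|n|_\infty<R$, are covered by at most $4R$ progressions of
step $v$ and length $R$. Hence $\#S_w\le4R^2(1-1/J)^q\le4R^2J^{-4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:CATMASS}}

Let $s$ be a normalized eigensection of $U=U_{A,N}$. We first show that
\begin{equation}\label{OBS}
\|s\|_\Omega\ge\tfrac16e^{-R}.
\end{equation}
For $w\in\R^2$, let $s_w\in\hcal_N$ be the evolved coherent state defined by
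$\langle u,s_w\rangle=(U^{-T}u)(w)$ for all $u\in\hcal_N$. For every bounded
periodic $f$,
\[
\int_{\T^2}f\,s\,\overline{s_w}\,dV=(U^{-T}\Op(f)s)(w).
\]
The periodic function $F_w=(1-1_E)\,s\,\overline{s_w}$ vanishes on $E$. Its Fourier
coefficients are
\[
\widehat F_w(n)=x_n(w)-y_n(w),\qquad
x_n=U^{-T}\Op(e_n)s,\qquad y_n=U^{-T}\Op(1_Ee_n)s .
\]
By unitarity, $\|y_n\|\le\|s\|_E\le\|s\|_\Omega$. By \eqref{WEYL}, \eqref{EXACT}
and the eigenvalue equation,
\[
|x_0(w)|=|s(w)|,\qquad|x_n(w)|\le|s(w-v_n)| .
\]
By Lemmas~\ref{lem:GRID} and~\ref{lem:SPARSE}, Proposition~\ref{prop:UP} applies to
$F_w$ and $S_w$, with $\ell=12\ell_0$. It gives
\begin{multline*}
|s(w)|\le|y_0(w)|+\sum_n\rho_n|y_n(w)|\\
+\sum_{|n|_\infty<R}\rho_n\,|(1_\Omega s)(w-v_n)|
+\sum_{|n|_\infty\ge R}\rho_n\,|s(w-v_n)| .
\end{multline*}
The weights do not depend on $w$. Taking the $L^2(\T^2)$ norm in $w$ and using
\eqref{WEIGHTS}, we obtain $1\le(1+2e^R)\|s\|_\Omega+\frac12$. This proves
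\eqref{OBS}.

Next we bound $\|s\|_\Omega$ in terms of $\|s\|_B$. Let $\lambda^{|t|}\le R$, so
that $\|A^t\|\le CR$. By \eqref{EXACT},
\[
|s|=|U^ts|\le CR\,|\Pi(s\circ A^t)| .
\]
Split $s\circ A^t$ into its parts inside and outside $A^{-t}B$. The first part has
norm $\|s\|_B$. The second is supported at distance at least $\delta=cr/R$ from
$A^{-t}B'$. The modulus of the kernel in \eqref{BARG} has integral
$2e^{-\pi N\delta^2/2}$ over $|w-v|\ge\delta$. So Young's inequality gives
\[
\|s\|_{A^{-t}B'}\le CR\big(\|s\|_B+2e^{-cNr^2/R^2}\big).
\]
There are $O(\log R)$ values of $t$, and $Nr^2/R^2\ge(r^2R)R$ with
$r^2R\to\infty$ as $r\to0$. Hence, for small $r$,
\[
\|s\|_\Omega\le R^2\big(\|s\|_B+e^{-3R}\big).
\]
Together with \eqref{OBS}, this yields $\|s\|_B^2\ge e^{-4R}$. Choosing the
constant in $Q(r)$ so that $Q(r)\ge R^2$ completes the proof. \qed

\section{Proofs of log-scale equidistribution of zeros
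(Theorems~\ref{theo:ZERO}--\ref{theo:SHARP})}

\subsection{From mass to zeros}

The next proposition is a quantitative version of the potential-theoretic argument
of \cite{NV,ShZ,CZ}.

\begin{prop}\label{prop:POT}
Let $s\in H^0(M,L^N)$ with $N\ge2$ and $\|s\|=1$. Suppose that $Nr^2\ge\log N$ and
that $\|s\|_{B(z,r)}^2\ge e^{-Nr^2}$ for all $z\in M$. Then \eqref{Z1} and
\eqref{Z2} hold with $r_N=r$, and with $C,\epsilon_0$ depending only on $(M,L,h)$.
\end{prop}

\begin{proof}
We may assume $2r\le\epsilon_0$, with $\epsilon_0$ small. Let $u=\log|s|^2$. By
\eqref{AGMON}, $u\le\log(CN^m)\le CNr^2$. Each ball $B(z,r)$ contains a point $z'$
with $u(z')\ge-Nr^2$. In coordinates $\zeta$ centered at $z'$, choose a holomorphic
frame of $L$ with squared norm $e^{-\varphi}$, where $|\varphi|\le C|\zeta|^2$.
Then $u+N\varphi$ is plurisubharmonic. By the submean value inequality, the average
of $u$ over a coordinate ball of radius $Cr$ centered at $z'$ and containing
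$B(z,r)$ is at least $-CNr^2$. Combined with the upper bound for $u$, this gives
$\int_{B(z,r)}|u|\,dV\le CNr^{2m+2}$. Let $Y$ be a Borel set and $Y^r$ its
$r$-neighborhood. Integrating over $z\in Y^r$, we find
\begin{equation}\label{L1}
\int_Y|u|\,dV\le CNr^2\Vol(Y^r).
\end{equation}

For $\epsilon\ge2r$, this implies
$\|u\circ D^p_\epsilon\|_{L^1(\mathbb B)}\le CNr^2$. By \eqref{PL},
\[
\int_{\mathbb B}\eta\wedge D^{p*}_\epsilon\big([Z_s]-N\omega\big)
=\frac i{2\pi}\int_{\mathbb B}(u\circ D^p_\epsilon)\,\ddbar\eta
=O(Nr^2\|\eta\|_{C^2}).
\]
Since $\epsilon^{-2}D^{p*}_\epsilon\omega=\omega_0^p+O(\epsilon^2)$, we obtain
\eqref{Z1}.

For \eqref{Z2}, choose smooth functions $\psi_\pm$ with
\[
1_{B(p,\epsilon-r)}\le\psi_-\le1_{B(p,\epsilon)}\le\psi_+\le1_{B(p,\epsilon+r)},
\qquad|\ddbar\psi_\pm|\le Cr^{-2}.
\]
The forms $\ddbar\psi_\pm$ are supported in a shell whose $r$-neighborhood has
volume $O(\epsilon^{2m-1}r)$. By \eqref{PL} and \eqref{L1},
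\[
\frac1N\int_M\psi_\pm[Z_s]\wedge\omega^{m-1}
=\int_M\psi_\pm\omega^m+O(\epsilon^{2m-1}r)
=\int_{B(p,\epsilon)}\omega^m+O(\epsilon^{2m-1}r).
\]
As $[Z_s]\wedge\omega^{m-1}$ is a positive measure, \eqref{Z2} follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{theo:ZERO} and~\ref{theo:ALL}}

For large $N$ we have $c/\log N\ge e^{-Nr_N^2}$. So Theorem~\ref{theo:ZERO} follows
from Theorem~\ref{theo:MASS} and Proposition~\ref{prop:POT}.

Now let $r_N$ be as in Theorem~\ref{theo:ALL}. For large $N$ we have
$|\log r_N|\le\log\log N$, and hence $Q(r_N)\le N^{C/C_A^2}\le\sqrt N$ if $C_A$ is
large. By Theorem~\ref{theo:CATMASS}, every normalized eigensection has mass at
least $e^{-\sqrt N}\ge e^{-Nr_N^2}$ in every disc of radius $r_N$.
Proposition~\ref{prop:POT} now gives Theorem~\ref{theo:ALL}. \qed

\subsection{Proof of Theorem~\ref{theo:SHARP}}

By the Cayley--Hamilton theorem, $A^k-A^{-k}=a_k(A-A^{-1})$ for integers $a_k$ with
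$|a_k|\asymp\lambda^k$. Take $N=|a_k|$, so that $A^{2k}\equiv I\pmod N$. By
\eqref{EXACT}, conjugation by $U^{2k}$ multiplies each $W_{n/N}$ on $\hcal_N$ by a
sign. Hence $U^{4k}$ commutes with all of them. The operators $W_{(1,0)/N}$ and
$W_{(0,1)/N}$ commute up to a primitive $N$th root of unity, so they act
irreducibly on the $N$-dimensional space $\hcal_N$. Therefore $U^{4k}$ is a scalar.
It follows that $U_{\chi,N}=U^{\otimes m}$ has at most $4k\le C\log N$ distinct
eigenvalues.

Let $\nu=\lfloor N(8k)^{-1/m}\rfloor\ge cN(\log N)^{-1/m}$. Vanishing at $p$ to
order at least $\nu$ imposes at most $\nu^m$ linear conditions on each eigenspace.
In each eigenspace, choose an orthonormal basis of the solutions and complete it.
At most $4k\nu^m\le N^m/2=d_N/2$ of the resulting sections fail to vanish to order
$\nu$. This proves the first assertion.

Let $\epsilon_N=O((\log N)^{-\frac1{2m}})$, so that $\nu\ge cN\epsilon_N^2$. Any
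full density set contains a sequence of the sections just constructed. By Lelong's
inequality, their currents $(N\epsilon_N^2)^{-1}D^{p*}_{\epsilon_N}[Z_s]$ have mass
at least $c\delta^{2m-2}$ in $\{|z|\le\delta\}$, for every $0<\delta<1$. The form
$\omega_0^p$ has mass $O(\delta^{2m})$ there. For small $\delta$, this contradicts
\eqref{CONV}. \qed

\appendix

\section{Egorov's theorem}\label{sec:EGOROV}

We prove Lemma~\ref{lem:EGOROV}. Subtracting a constant from $f$, we may assume
$\sup|f|\le C\Lip f$. The commutator $[\Pi,f]$ has kernel $\Pi(z,w)(f(w)-f(z))$.
By \eqref{AGMON} and the Schur test,
\[
\|[\Pi,f]\|\le CN^{-1/2}\Lip f .
\]
Put $g=f\circ\chi$ and $X=\sigma_NV_\chi$, so that $Xf=gX$. Then
\[
(\Pi X\Pi)\Op(f)-\Op(g)(\Pi X\Pi)=\Pi X[\Pi,f]\Pi-\Pi[g,\Pi]X\Pi .
\]
Together with \eqref{QUANT}, this gives
\[
\|U_{\chi,N}\Op(f)U_{\chi,N}^*-\Op(f\circ\chi)\|\le CN^{-1/2}\Lip f .
\]
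For a normalized eigensection $s$ we conclude that
\[
\left|\int_M(f\circ\chi-f)|s|^2\,dV\right|\le CN^{-1/2}\Lip f .
\]
Apply this to $f\circ\chi^j$, whose Lipschitz constant is at most
$\Lambda^j\Lip f$, and sum over $0\le j<t$. Since
$\sum_{0\le j<t}\Lambda^j\le\Lambda^t$, the lemma follows. \qed

\end{document}
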